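\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A priori bounds without symmetry]{A priori bounds without symmetry for $p$-Laplacian problems with sub-critical and critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<N$ and let $\Omega\subset\R^N$ be a smooth bounded domain. We study
\[
-\Delta_pu=f(u),\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .
\]
Boscaggin, Colasuonno and Noris bounded the radial solutions in a ball under a Pohozaev-type condition on $f$. We bound all solutions, in every domain, under a weaker condition which allows Sobolev-critical growth. No bound on the energy is assumed. For the pure critical nonlinearity we prove an energy bound in convex domains when $N<p^2$. Rigidity results of Lin--Ni type follow. For the superlinear Dirichlet problem, we show that the condition $\limsup_{s\to\infty}sf(s)/F(s)<p^*$, where $F'=f$, gives a priori bounds with no convexity assumption on the domain.
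\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations, assumptions and main results}
We are concerned with a priori bounds for the Neumann problem
\begin{equation}\label{main}
-\Delta_pu=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
where $1<p<N$ and $\Omega\subset\R^N$ is a smooth bounded domain with outer normal $\nu$. A solution is a weak solution in $W^{1,p}\cap L^\infty$. By \cite{Lie} it belongs to $C^{1,\sigma}(\overline\Omega)$, with norm controlled by $\|u\|_\infty$. We write $F(s):=\int_0^sf$, $p':=p/(p-1)$, $N':=N/(N-1)$ and
\[
p^*:=\frac{Np}{N-p},\qquad \beta:=\frac{(N-1)p}{N-p},\qquad \gamma_*:=\frac{N-p}{p-1}.
\]

Boscaggin, Colasuonno and Noris \cite{BCN} proved that the radial solutions of \eqref{main} in a ball are a priori bounded if $f$ satisfies a sub-critical inequality of Pohozaev type. They proposed the critical case for further study.

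Without symmetry, the standard tool is blow-up \cite{GS2,LNT}, combined with a Liouville theorem \cite{GS1,SZ,CDGL}. It requires $f$ to behave like a sub-critical power, at least in the sense of regular variation \cite{Sou}. At critical growth the Liouville theorem is false, and so are the bounds in general. Indeed, for $p=2$ and $f(s)=s^{2^*-1}-s$, Wang, Wei and Yan found solutions of arbitrarily large energy in some non-convex domains for $N\ge3$ \cite{WWY1}, and in balls for $N\ge4$ \cite{WWY2}. The positive results for this nonlinearity concern convex domains of $\R^3$ \cite{Zhu,WX}, or assume a bound on the energy \cite{DRW}. For $p\ne2$, Zhang \cite{Zha} has recently obtained an interior Harnack inequality of Schoen type for critical equations. We know of no a priori bound for all solutions of \eqref{main} at critical growth when $\Omega$ is an arbitrary domain, or when $p\ne2$.

We keep the basic hypotheses of \cite{BCN}, with slightly less regularity:
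\begin{itemize}
\item[$(f_{\rm reg})$] $f$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$;
\item[$(f_{\rm eq})$] $f$ vanishes at $0$ and $1$, is negative on $(0,1)$ and positive on $(1,\infty)$;
\item[$(f_0)$] $f(s)/s^{p-1}$ is bounded from below near $0$.
\end{itemize}
Our only hypothesis at infinity depends on a parameter $\gamma\in[0,p]$:
\begin{itemize}
\item[$(P_\gamma)$] there are $c_1,c_2>0$ such that
\[
sf(s)+c_1s^\gamma|F(s)|^{1-\gamma/p}\le p^*F(s)+c_2s^p\qquad\text{for all }s\ge1 .
\]
\end{itemize}

\begin{remark}\label{rem:hyp}
(i) Condition $(P_0)$ holds whenever $sf(s)\le\theta F(s)+Cs^p$ on $[1,\infty)$ for some $\theta\in[0,p^*)$. Thus each of the two alternative growth assumptions made in \cite{BCN} for the ball implies $(P_0)$.

(ii) For $\gamma>0$, critical growth is allowed. The prototype is
\begin{equation}\label{proto}
f(s)=s^{p^*-1}+\mu s^{q-1}-(1+\mu)s^{p-1},\qquad \mu>0,\quad p\le q<p^* .
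\end{equation}
Here $p^*F(s)-sf(s)=\mu(p^*/q-1)s^q-O(s^p)$, so $(P_\gamma)$ holds with $\gamma=(p^*-q)(N-p)/p$. \hfill$\diamond$
\end{remark}

Our main result is the following.

\begin{theorem}\label{th:N}
Let $f$ satisfy $(f_{\rm reg})$, $(f_{\rm eq})$, $(f_0)$ and $(P_\gamma)$. Assume that either
\begin{itemize}
\item[(i)] $\gamma<\min\{1,\gamma_*\}$, or
\item[(ii)] $\gamma<\min\{p,\gamma_*\}$ and $\Omega$ is convex.
\end{itemize}
Then there is $C=C(f,\Omega,p)$ such that every solution of \eqref{main} satisfies
\[
u\ge 1/C,\qquad \|u\|_{C^1(\overline\Omega)}\le C .
\]
In case {\rm(ii)} we also have $\|\log u\|_\infty\le C(f,N,p)\diam\Omega$.
\end{theorem}

With $\gamma=0$, this removes the symmetry of both the solution and the domain from the bound in a ball of \cite[Theorem 1.2]{BCN}. For the critical nonlinearity \eqref{proto}, it gives a priori bounds
\[
\begin{array}{ll}
\text{in every domain}&\text{if }q>\max\{\beta,\,p^*-p'\},\\[2pt]
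\text{in every convex domain}&\text{if }q>\max\{p,\,p^*-p'\}.
\end{array}
\]
When $p=2$ and $N\ge4$, the second condition is just $q>2$. It is then optimal, because the bounds fail in a ball for $q=2$ \cite{WWY2}.

For $q=p$, the function \eqref{proto} is the pure critical nonlinearity. In low dimensions the energy can still be bounded.

\begin{theorem}\label{th:crit}
Let $N<p^2$, let $\Omega$ be convex and let $f(s)=s^{p^*-1}-s^{p-1}$. Then every solution of \eqref{main} satisfies
\[
\int_\Omega u^{p^*}\le C(N,p)\,|\Omega| .
\]
\end{theorem}

For $p=2$ the restriction on $N$ is necessary, again by \cite{WWY2}.

Lin and Ni \cite{LN} asked whether a large diffusion forces all solutions to be constant. For $p>2$ this already fails for radial solutions \cite{BCN}. For $p\le2$ we obtain the following.

\begin{corollary}\label{cor:LN}
Let $p\le2$. Assume the hypotheses of Theorem \ref{th:N}{\rm(i)} with $\gamma=0$, or those of Theorem \ref{th:N}{\rm(ii)}, or those of Theorem \ref{th:crit}. If $\lambda>0$ is small enough, then $u\equiv1$ is the only solution of \eqref{main} with $f$ replaced by $\lambda f$.
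\end{corollary}

The third case extends the theorem of Zhu \cite{Zhu} and Wei and Xu \cite{WX}, in which $p=2$ and $N=3$. The second case shows that, for $p=2$ and $N\ge4$, the Lin--Ni property holds for \eqref{proto} in all convex domains, however small $\mu>0$ and $q-2>0$ are.

Our last result concerns the Dirichlet problem
\begin{equation}\label{dir}
-\Delta_pu=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_p$ in $\Omega$.

\begin{theorem}\label{th:D}
Let $\Omega$ be any smooth bounded domain. Let $f$ satisfy $(f_{\rm reg})$ and
\begin{equation}\label{hypD}
\liminf_{s\to\infty}\frac{f(s)}{s^{p-1}}>\lambda_1,\qquad \limsup_{s\to\infty}\frac{sf(s)}{F(s)}<p^* .
\end{equation}
Then the solutions of \eqref{dir} form a bounded subset of $C^1(\overline\Omega)$.
\end{theorem}

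For $p=2$, de Figueiredo, Lions and Nussbaum \cite{DLN} proved this in convex domains, under a slightly more general form of \eqref{hypD}. They used moving planes near the boundary, so in other domains they needed $f(s)/s^{2^*-1}$ to be non-increasing. Damascelli and Pardo \cite{DP} extended their method to $p\neq 2$ in strictly convex domains. The blow-up results for general domains \cite{GS2,Zou,Sou} need power-like behavior of $f$. Theorem \ref{th:D} requires none of these assumptions. For example, it applies to $f(s)=s^{q-1}(1+\eta\sin s)$ if $0<\eta<1$ and $p<q<p^*/(1+\eta)$.

The case $p\ge N$ is covered in Remark \ref{rem:p>N}. We do not prove that the thresholds $1$ and $\gamma_*$ in Theorem \ref{th:N} are optimal, and we do not treat \eqref{dir} at critical growth.

\subsection{Ideas of the proofs and organization of the paper}
The radial argument of \cite{BCN} follows the energy $E=|\nabla u|^p/p'+F(u)$ along a trajectory. We use the same quantity, but we measure it against $u$ through the ratio $z=E^{1/p}/u$. For the Aubin--Talenti bubbles, $E/u^\beta$ is constant. We build a vector field from the gradient of $E/u^\beta$ whose divergence contains the Pohozaev defect $p^*F(u)-uf(u)$ and no derivative of $f$.

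We then lower the exponent $\beta$ by an amount of order $z^{-\gamma}$. Condition $(P_\gamma)$ pays for this correction, and the correction produces a positive gradient term exactly when $\gamma<\gamma_*$. After integration, $\nabla\log u$ is bounded in $L^{N+\gamma_*-\gamma}$, and Morrey's inequality concludes. The curvature of $\partial\Omega$ causes a relative error of order $z^{-1}$, which explains the condition $\gamma<1$. For \eqref{dir}, a local version of the estimate is combined with the Hopf lemma and the Rellich identity.

Such vector fields go back to Gidas and Spruck \cite{GS1}, and to Serrin and Zou \cite{SZ} for $p\ne2$. They were applied to Neumann problems in convex domains in \cite{WX,CCR}. For the pure critical power, weighting by powers of $E/u^\beta$ is used by Ou \cite{Ou}. Quittner and Souplet \cite{QS} observed, for $p=2$, that the method works under integrated conditions on $f$; they derived Liouville theorems for nearly power-like $f$. Harnack inequalities and variational identities are combined near a Dirichlet boundary in \cite{DW}. To our knowledge, the $z$-dependent correction and the resulting estimates are new.

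Section \ref{sec:div} contains the divergence inequality and Section \ref{sec:int} the integral estimates. The main results are proved in Section \ref{sec:main}. Two elementary lemmas are left to the Appendix.

\section{A divergence inequality}\label{sec:div}
In this section $D$ is a smooth bounded domain, and $u\in C^1(\overline D)$ is a weak solution of $-\Delta_pu=f(u)$ in $D$ which is positive on $\overline D$. The function $f$ is Lipschitz on the range of $u$, and $F$ may be any primitive of $f$. We shall use the relations
\begin{equation}\label{expo}
N'\beta=p^*,\quad \frac{N'}{p'}=1-\frac1\beta,\quad \frac\beta p=1+\frac1{\gamma_*},\quad n:=N+\gamma_*=\beta\gamma_*=p(1+\gamma_*).
\end{equation}
Set
\[
w:=|\nabla u|,\qquad E:=\frac{w^p}{p'}+F(u),\qquad y:=\frac wu,\qquad z:=\frac{(E^+)^{1/p}}u,
\]
and $\mathcal O:=\{x\in\overline D: w>0,\ E>0\}$. In $\mathcal O\cap D$ the equation is locally uniformly elliptic, so $u$ is locally of class $C^2\cap W^{3,s}$ for every finite $s$. If $\partial_\nu u=0$ on $\partial D$, this regularity holds up to $\mathcal O\cap\partial D$.

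On $\mathcal O$ we put $\e:=\nabla u/w$ and
\[
a:=\frac{w^p}E=\frac{y^p}{z^p},\qquad \Phi:=\frac{F(u)}E=1-\frac a{p'},\qquad \varphi:=\frac{uf(u)}E,
\]
\[
\Pi:=p^*\Phi-\varphi,\qquad \varrho:=\frac{uw^{p-1}}E=\frac ay=\frac{a^{1/p'}}z .
\]
Define a scalar $\xi$ and a vector $\tau\perp\e$ by
\begin{equation}\label{gradE}
\nabla\log E=y\big(\xi\e+(p-1)\tau\big).
\end{equation}
Since $\nabla\log u=y\e$ and $\nabla\log E=(p-1)a\nabla\log w+\varphi y\e$, we have
\begin{equation}\label{grads}
\nabla\log z=y\Big(\Big(\frac\xi p-1\Big)\e+\frac\tau{p'}\Big),\qquad
\nabla\log w=\frac1\varrho\Big(\frac{\xi-\varphi}{p-1}\,\e+\tau\Big).
\end{equation}

Fix a number $\alpha>1/\beta$ and a smooth function $\eps=\eps(z)$, and let $\eps_1:=-z\eps'(z)$. Our vector field is
\begin{equation}\label{defW}
W:=M\varrho\big((\xi-\beta+\eps)\e+\tau\big),\qquad\text{where }M:=u^{-\alpha\beta}E^{\alpha+1}.
\end{equation}

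\begin{lemma}\label{lem:div}
Let $h:=\varphi+(\alpha\beta-1)a$ and
\[
Q_2:=N'\Phi+\Big(\alpha-\frac1\beta\Big)a,\quad Q_1:=h+\frac a2\Big(\frac{\eps_1}p-\alpha\eps\Big),\quad Q_0:=(\beta-\eps)h+\eps_1a .
\]
Then, almost everywhere in $\mathcal O$,
\begin{equation}\label{divW}
\dv W\ge M\big(Q_2\xi^2-2Q_1\xi+Q_0+(p-1)Q_2|\tau|^2\big).
\end{equation}
Moreover $\beta Q_2=h+\Pi$ and
\begin{equation}\label{disc}
Q_2Q_0-Q_1^2=h\Big[\Pi-N'\eps\Phi+\frac a\beta\Big(\eps-\frac{\eps_1}{\gamma_*}\Big)\Big]+\frac{\eps_1a\Pi}\beta-\frac{a^2}4\Big(\frac{\eps_1}p-\alpha\eps\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X:=w^{p-2}\nabla u$, $S_{ij}:=\partial_jX_i$ and $Y:=SX+f(u)X$. Since $\dv X=-f(u)$, the terms containing $\nabla(f(u))$ cancel in $\dv Y$, and
\[
\dv Y=\operatorname{tr}(S^2)-f(u)^2 .
\]
At a given point, take $\e$ as the first coordinate vector. Then $\partial_jw=u_{1j}$, $S_{1j}=(p-1)w^{p-2}u_{1j}$, and $S_{ij}=w^{p-2}u_{ij}$ for $i\ge2$. By \eqref{grads},
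\[
S_{11}=\frac Eu(\xi-\varphi),\qquad S_{j1}=\frac{S_{1j}}{p-1}=\frac Eu\tau_j\quad(j\ge2).
\]
The block $(S_{ij})_{i,j\ge2}$ is symmetric with trace $-E\xi/u$. Its squared norm is therefore at least $(E\xi/u)^2/(N-1)$, and
\begin{equation}\label{t1}
\frac{u^2}{E^2}\dv Y\ge N'\xi^2-2\varphi\xi+2(p-1)|\tau|^2 .
\end{equation}

We also have $Y=(E/u)^2\varrho\,(\xi\e+\tau)$ and $X=(E/u)\varrho\,\e$. Hence
\[
W=\omega\Big(Y-b\frac EuX\Big),\qquad \omega:=\frac{u^2M}{E^2}=u^{2-\alpha\beta}E^{\alpha-1},\qquad b:=\beta-\eps .
\]
Using \eqref{gradE}, \eqref{grads}, $\nabla b=\eps_1\nabla\log z$ and $\varrho y=a$, we find
\begin{align}
-\frac{u^2}{E^2}\dv\Big(b\frac EuX\Big)&=b\varphi-ab(\xi-1)-a\eps_1\Big(\frac\xi p-1\Big),\label{t2}\\
\frac{W\cdot\nabla\log\omega}M&=a(\xi-b)\big((\alpha-1)\xi+2-\alpha\beta\big)+(p-1)(\alpha-1)a|\tau|^2.\label{t3}
\end{align}
The left-hand sides of \eqref{t1}--\eqref{t3} add up to $M^{-1}\dv W$. On the right, the coefficient of $\xi^2$ is $N'+(\alpha-1)a$, which equals $Q_2$ by \eqref{expo}. The coefficient of $(p-1)|\tau|^2$ is $2+(\alpha-1)a\ge Q_2$. The coefficient of $\xi$ is $-2\varphi-a(\alpha b+\alpha\beta-2+\eps_1/p)=-2Q_1$, and the remaining terms give $Q_0$. This proves \eqref{divW}.

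The identity $\beta Q_2=h+\Pi$ follows from $N'\beta=p^*$. It yields
\[
Q_2Q_0=h(h+\Pi)-\eps hQ_2+\eps_1a(h+\Pi)/\beta .
\]
Subtracting $Q_1^2$ and using $\beta/p-1=1/\gamma_*$ gives \eqref{disc}.
\end{proof}

The next lemma allows us to integrate over the region where $z$ is large, with no information on the critical set of $u$. For $z_0\ge1$ we write $\mathcal G:=\mathcal O\cap\{z\ge z_0\}$.

\begin{lemma}\label{lem:int}
Suppose that $a+|\varphi|+|\eps|\le L$ on $\mathcal G$. Let $V$ be one of the following fields.
\begin{itemize}
\item[(i)] $V=\eta W$, where $\eta\in C^1_c(D)$ and $0\le\eta\le1$.
\item[(ii)] $V=W-KM\varrho^2\mathbf n$. Here we assume $\partial_\nu u=0$ on $\partial D$, the field $\mathbf n$ is a smooth extension of $\nu$ with $|\mathbf n|\le1$, and $-K\le0$ is a lower bound for the principal curvatures of $\partial D$.
\end{itemize}
If $\dv V\ge g_1-g_2$ a.e. in $\mathcal G$, with $g_1,g_2\ge0$, then
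\[
\int_{\mathcal G\cap\{z\ge2z_0\}}g_1\le\int_{\mathcal G}g_2+C(N,p,L,K)\int_{\mathcal G\cap\{z\le2z_0\}}M .
\]
\end{lemma}

\begin{proof}
In case (ii), $X$ is tangent to $\partial D$. Differentiating $X\cdot\nu=0$ in the direction $X$ gives $SX\cdot\nu=-X\cdot D_X\nu\le K|X|^2$. Thus $W\cdot\nu\le K\omega|X|^2=KM\varrho^2$. So in both cases $V\cdot\nu\le0$ on $\mathcal O\cap\partial D$.

By \eqref{grads} and \eqref{defW},
\[
\frac{W\cdot\nabla\log z}{Ma}=(\xi-b)\Big(\frac\xi p-1\Big)+\frac{|\tau|^2}{p'},\qquad
\frac{W\cdot\nabla\log w}M=\frac{(\xi-b)(\xi-\varphi)}{p-1}+|\tau|^2 .
\]
On $\mathcal G$ both expressions are at least $c(\xi^2+|\tau|^2)-C$. Since $\varrho$ is bounded on $\mathcal G$, the extra term in (ii) changes them by $O(1+|\xi|+|\tau|)$. Hence
\[
V\cdot\nabla\log z\ge-CM,\qquad V\cdot\nabla\log w\ge-CM\qquad\text{on }\mathcal G .
\]
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\delta>0$, the field $\chi(z/z_0)\chi(w/\delta)V$ is supported in a compact subset of $\mathcal O$. The divergence theorem gives
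\[
\int_{\mathcal G}\chi(z/z_0)\chi(w/\delta)\dv V\le C\int_{\mathcal G\cap\{z\le2z_0\}}M+C\int_{\mathcal G\cap\{w\le2\delta\}}M .
\]
The last integral tends to $0$ with $\delta$, because $M$ is bounded for fixed $u$ and $w>0$ on $\mathcal G$. We conclude by monotone convergence.
\end{proof}

\section{A higher integrability property}\label{sec:int}
We keep the setting of Section \ref{sec:div} and fix $0\le\gamma<\min\{p,\gamma_*\}$. We say that $(H)$ holds, with constants $A,\kappa>0$, if every $s$ in the range of $u$ satisfies at least one of the conditions
\begin{itemize}
\item[(a)] $s|f(s)|+|F(s)|\le As^p$;
\item[(b)] $F(s)>0$ and $0\le sf(s)\le p^*F(s)-\kappa s^\gamma F(s)^{1-\gamma/p}$.
\end{itemize}
In that case $F(u)\ge-Au^p$, and therefore
\begin{equation}\label{yz}
y\le C(1+z)\qquad\text{in }D .
\end{equation}

\begin{lemma}\label{lem:coer}
Assume $(H)$. There are $\eps_0,c,C>0$ and $z_0\ge1$, depending only on $N,p,\gamma,\alpha,A,\kappa$, with the following property. If $\eps=\eps_0z^{-\gamma}$, then on $\mathcal G$ we have $c\le Q_2\le C$ and, with $R:=|\xi-Q_1/Q_2|+|\tau|$,
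\begin{gather}
\dv W\ge cM(R^2+z^{-\gamma}h),\label{coer}\\
a+|\varphi|\le Ch,\qquad h\le C,\qquad |\xi|+|\tau|\le R+Ch .\label{sizes}
\end{gather}
\end{lemma}

\begin{proof}
Here $\eps_1=\gamma\eps$, and $\eps\le\eps_0$ on $\mathcal G$. The square bracket in \eqref{disc} equals $\Pi-N'\eps\Phi+c_\gamma\eps a$, where $c_\gamma:=(1-\gamma/\gamma_*)/\beta>0$. We claim that
\begin{equation}\label{claim}
c\le Q_2\le C,\qquad a+|\varphi|\le Ch,\qquad h\le C,\qquad Q_2Q_0-Q_1^2\ge c\,\eps h .
\end{equation}

Consider first a point where $s=u$ satisfies (b). There $\Phi,a\ge0$, $\Phi+a/p'=1$ and $0\le\varphi\le p^*$. Since $\alpha\beta>1$, the first three assertions follow. Moreover
\[
\Pi\ge\kappa z^{-\gamma}\Phi^{1-\gamma/p}\ge\kappa z^{-\gamma}\Phi .
\]
If $\eps_0\le\kappa/(N'+1)$, the bracket is at least $\eps(\Phi+c_\gamma a)\ge c\eps$. Also $\eps_1a\Pi\ge0$. So \eqref{disc} is at least $c\eps h-C\eps^2h$, with $c,C$ independent of $\eps_0$. This gives \eqref{claim} for small $\eps_0$.

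At a point where (a) holds, $|\Phi|+|\varphi|+|\Pi|\le Cz^{-p}$. For large $z$, the quantities $a$, $h$ and $Q_2$ are then close to the positive constants $p'$, $(\alpha\beta-1)p'$ and $(\alpha-1/\beta)p'$. Hence \eqref{disc} is at least $c\eps-C\eps^2-Cz^{-p}$. Since $\gamma<p$, we get \eqref{claim} by taking first $\eps_0$ small and then $z_0$ large.

Completing the square in \eqref{divW} now gives \eqref{coer}. The last inequality in \eqref{sizes} holds because $|Q_1|\le Ch$.
\end{proof}

We apply the lemma twice. The first choice is $\alpha=\gamma_*$, for which $M=z^n$ by \eqref{expo}.

\begin{proposition}\label{prop:N}
Under the assumptions of Theorem \ref{th:N}, every solution of \eqref{main} satisfies
\[
\fint_\Omega|\nabla\log u|^{N+\gamma_*-\gamma}\le C .
\]
In case {\rm(ii)}, $C$ does not depend on $\Omega$. If $\gamma=0$, the same $C$ works for all the nonlinearities $\lambda f$ with $0<\lambda\le1$.
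\end{proposition}

\begin{proof}
By $(f_0)$ and the Hopf lemma \cite{Vaz}, $u>0$ on $\overline\Omega$. Let us check $(H)$. For $s\le1$, condition (a) follows from $(f_{\rm eq})$ and $(f_0)$. For $s\ge1$ we have $f(s)\ge0$ and $F(s)\ge F(1)$. Choose $A_1$ with $c_1A_1^{1-\gamma/p}=2c_2$. If $F(s)>A_1s^p$, then $(P_\gamma)$ gives (b) with $\kappa=c_1/2$. Otherwise it gives (a).

Take $\alpha=\gamma_*$ and set
\[
j:=n-p-\gamma>0,\qquad I:=\int_\Omega(1+z)^jy^p<\infty .
\]
By \eqref{yz} it suffices to prove $I\le C|\Omega|$. Note that $Mz^{-\gamma}a=z^jy^p$, and that the integrand of $I$ is bounded on $\{z\le2z_0\}$.

If $\Omega$ is convex, we apply Lemma \ref{lem:int}(ii) with $K=0$, $g_1=cz^jy^p$ and $g_2=0$. This gives $I\le C|\Omega|$ with $C$ independent of $\Omega$.

Now let $\Omega$ be arbitrary and $\gamma<1$. The function $M\varrho^2$ is a product of powers of $u$, $E$ and $w$. By \eqref{gradE}, \eqref{grads}, \eqref{sizes} and $y=a/\varrho$, we have $|\nabla\log(M\varrho^2)|\le C(R+h)/\varrho$ on $\mathcal G$. Thus
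\[
|\dv(M\varrho^2\mathbf n)|\le CM(\varrho R+\varrho h+\varrho^2).
\]
By \eqref{coer} and Young's inequality, the field $V$ of Lemma \ref{lem:int}(ii) satisfies
\[
\dv V\ge M\big(cz^{-\gamma}h-C\varrho h-C\varrho^2\big).
\]
On $\mathcal G$ we have $\varrho\le C/z$. Where $y\ge1$ we also have $\varrho\le a\le Ch$, so $\varrho^2\le Ch/z$. Where $y<1$ we have $\varrho=y^{p-1}z^{-p}\le z^{-p}$. Since $\gamma<1$, after enlarging $z_0$ we obtain
\[
\dv V\ge cz^jy^p-Cz^{n-2p}\mathbf 1_{\{y<1\}}\qquad\text{on }\mathcal G .
\]
As $n-2p<j$, Lemma \ref{lem:int} shows that for every $\delta>0$
\begin{equation}\label{Idelta}
I\le C_\delta+\delta\int_{\{y<1\}}z^j .
\end{equation}

To absorb the last term, let $\Lambda(s):=1+F^+(s)/s^p$ and $v:=\Lambda(u)^{j/p^2}$. Then $\Lambda(u)\le1+z^p$ everywhere, and $z^j\le v^p$ on $\{y<1\}$. By $(H)$, $s|\Lambda'(s)|\le C\Lambda(s)$. Hence
\[
\int_\Omega|\nabla v|^p\le C\int_\Omega v^py^p\le CI .
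\]
Moreover $v\le C$ on $\{u<2\}$, and the measure of this set is bounded from below by Lemma \ref{lem:A1}. Poincar\'e's inequality gives $\int_\Omega v^p\le C(I+1)$. Inserting this in \eqref{Idelta} with $\delta$ small proves $I\le C$.

Finally, let $\gamma=0$ and $\lambda\le1$. Then $\lambda f$ satisfies $(H)$ with the same constants as $f$, and the bounds for $\lambda f$ on $[0,2]$ are uniform. So $C$ does not depend on $\lambda$.
\end{proof}

The second choice is $\alpha=p/\beta$. It gives the local estimate needed for \eqref{dir}.

\begin{proposition}\label{prop:loc}
Let $D=B_2$ and $\min_{\overline B_1}u=1$. Assume $(H)$ with $\gamma=0$. Assume also that $F(s)>0$ and $s|f(s)|\le AF(s)$ on the range of $u$. Then
\[
\|F(u)\|_{L^{N'}(B_1)}\le C\int_{B_2}E,\qquad \int_{B_1}|\nabla u|^p\le C\Big(1+\int_{B_2}E\Big)^{\vartheta},
\]
where $\vartheta=\vartheta(N,p)<1$ and $C=C(N,p,A,\kappa)$.
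\end{proposition}

\begin{proof}
Let $\alpha=p/\beta\in(1/\beta,1)$, so that $M=z^pE^\alpha$ and $Ma=E^\alpha y^p$. Put $J:=\int_{B_2}E$. Take $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.

On $\mathcal G$ we have $|W|\le CM\varrho(R+1)$ and $\varrho=a^{1/p'}/z\le C$. By \eqref{coer} and two applications of Young's inequality,
\[
\dv(\zeta^{2p}W)\ge M\big(c\,\zeta^{2p}a-C\zeta^{2p-2}\varrho\big)\ge M\Big(\frac c2\,\zeta^{2p}a-Cz^{-p}\Big).
\]
We apply Lemma \ref{lem:int}(i), and use \eqref{yz} on $\{z\le2z_0\}$. The result is
\begin{equation}\label{cacc}
\int_{B_1}E^\alpha y^p\le C\int_{B_2}E^\alpha\le CJ^\alpha .
\end{equation}

The function $v:=F(u)^{1/\beta}$ satisfies $v^p\le E^\alpha$ and $|\nabla v|\le Cvy$. By \eqref{cacc} and Sobolev's inequality, $\|v\|^p_{L^{p^*}(B_1)}\le CJ^\alpha$. Since $p^*/\beta=N'$, this is the first assertion.

Next, $(H)$ gives $-\Delta_pu\ge-Au^{p-1}$. By the weak Harnack inequality \cite{Tru},
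\begin{equation}\label{wH}
\|u\|_{L^s(B_1)}\le C_s\min_{\overline B_1}u\qquad\text{for }0<s<\frac{N(p-1)}{N-p}.
\end{equation}
Hence $u\le C$ on half of $B_1$, and the Sobolev--Poincar\'e inequality gives $\|u\|^p_{L^{p^*}(B_1)}\le C(1+J)$.

Fix $l\in(p,\beta)$. The exponent $s(l):=(\beta-l)p^*/(p^*-l)$ is strictly decreasing in $l$, and equals $N(p-1)/(N-p)$ at $l=p$. So H\"older's inequality and \eqref{wH} give
\[
\int_{B_1}u^\beta\le\|u\|^l_{L^{p^*}(B_1)}\|u\|_{L^{s(l)}(B_1)}^{\beta-l}\le C(1+J)^{l/p}.
\]
Finally, since $w^p\le p'E$, H\"older's inequality and \eqref{cacc} yield
\[
\int_{B_1}w^p\le\Big(\int_{B_1}w^{p\alpha}y^p\Big)^{\frac1{1+\alpha}}\Big(\int_{B_1}u^\beta\Big)^{\frac\alpha{1+\alpha}}\le C(1+J)^\vartheta,\qquad \vartheta:=\frac{\alpha+l/\beta}{1+\alpha}<1 .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:main}
Every solution of \eqref{main} has $\int_\Omega f(u)=0$. By $(f_{\rm eq})$, it therefore takes the value $1$.

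\begin{proof}[Proof of Theorem \ref{th:N}]
Let $v:=\log u$ and $s:=N+\gamma_*-\gamma>N$. Proposition \ref{prop:N} and Morrey's inequality bound the oscillation of $v$. Since $v$ vanishes somewhere, $1/C\le u\le C$. The $C^1$ bound follows from \cite{Lie}.

If $\Omega$ is convex and $x\in\Omega$, then
\begin{align*}
\Big|v(x)-\fint_\Omega v\Big|&\le\diam\Omega\int_0^1\fint_\Omega|\nabla v(x+t(x'-x))|\,dx'\,dt\\
&\le\diam\Omega\,\Big(\fint_\Omega|\nabla v|^s\Big)^{1/s}\int_0^1t^{-N/s}\,dt .
\end{align*}
This proves the last assertion.
\end{proof}

For the pure critical nonlinearity the Pohozaev defect is negative. We compensate for it by reversing the sign of $\eps$.

\begin{proof}[Proof of Theorem \ref{th:crit}]
The assumption $N<p^2$ means $\gamma_*<p$. Fix $\gamma_1$ with $\gamma_*<\gamma_1<\min\{p,2\gamma_*\}$. In Lemma \ref{lem:div} we take
\[
\alpha=\gamma_*,\qquad \eps=-z^{-\gamma_*}-z^{-\gamma_1},\qquad\text{so that}\quad \eps-\frac{\eps_1}{\gamma_*}=\Big(\frac{\gamma_1}{\gamma_*}-1\Big)z^{-\gamma_1}.
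\]
Put $\Phi_0:=u^{p^*}/(p^*E)\ge0$. Then $\Phi=\Phi_0-z^{-p}/p$ and $\Pi=-(p^*/p-1)z^{-p}$. In particular $\Phi_0+a/p'=1+O(z^{-p})$. Hence, for large $z$, the quantities $a$, $\Phi_0$, $\varphi$ are bounded, while $Q_2$ and $h=\beta Q_2-\Pi$ lie between two positive constants. By \eqref{disc},
\[
Q_2Q_0-Q_1^2\ge c\,\Phi_0z^{-\gamma_*}+cz^{-\gamma_1}-C(z^{-p}+z^{-2\gamma_*})\ge c\,\Phi_0z^{-\gamma_*}
\]
for $z\ge z_0=z_0(N,p)$.

From $F(u)\le E$ we get $u^{p^*-p}\le C(1+z^p)$ in $\Omega$. On $\mathcal G$ this implies $z^{N-p}\ge cu^p$. So \eqref{divW} gives
\[
\dv W\ge cz^N\Phi_0=\frac c{p^*}\,z^{N-p}u^{p^*-p}\ge c'u^{p^*}\qquad\text{on }\mathcal G .
\]
By Lemma \ref{lem:int}(ii) with $K=0$, the integral of $u^{p^*}$ over $\{w>0,\ z\ge2z_0\}$ is at most $C|\Omega|$. On $\{z\le2z_0\}$ we have $u\le C$. Finally, $w^{p-2}\nabla u\in W^{1,2}_{\rm loc}(\Omega)$ by \cite{CM}, since $f(u)\in L^2$. Its divergence thus vanishes a.e. on $\{w=0\}$, which means that $u=1$ a.e. on this set.
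\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LN}]
Let $u$ solve \eqref{main} with nonlinearity $\lambda f$. We first show that $u\le C$, uniformly for small $\lambda$. If $\gamma=0$, this follows from Proposition \ref{prop:N} and Morrey's inequality. In the other two cases we use that $u(\lambda^{-1/p}\,\cdot)$ solves \eqref{main} in the convex domain $\lambda^{1/p}\Omega$. The second case then follows from the last assertion of Theorem \ref{th:N}.

In the third case Theorem \ref{th:crit} gives $\int_\Omega u^{p^*}\le C$. Let $v:=u^{p^*/p}$. Testing the equation with $u^{1+p^*-p}$, we get
\[
\|v\|_{p^*}^p\le C+C\int_\Omega|\nabla v|^p\le C+C\lambda\int_\Omega u^{p^*-p}v^p\le C+C\lambda\|v\|^p_{p^*}.
\]
For small $\lambda$, the potential $u^{p^*-p}$ is therefore bounded in some $L^s$ with $s>N/p$. Moser's iteration gives $u\le C$.

In all cases $u$ is now bounded in $C^{1,\sigma}(\overline\Omega)$, it takes the value $1$, and $\int_\Omega|\nabla u|^p\le C\lambda$. Hence $\|u-1\|_\infty\le1/2$ for small $\lambda$. Let $\bar u$ be the mean of $u$. Since $f$ is Lipschitz on $[1/2,3/2]$ and $p\le2$,
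\[
\int_\Omega|\nabla u|^p=\lambda\int_\Omega\big(f(u)-f(\bar u)\big)(u-\bar u)\le C\lambda\int_\Omega|u-\bar u|^p\le C\lambda\int_\Omega|\nabla u|^p .
\]
So $u\equiv1$ for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
By \eqref{hypD}, $f$ and $F$ are bounded from below. Add a constant to $F$ to obtain a primitive $\tilde F\ge\max\{F,1\}$. For a solution $u$ of \eqref{dir}, set
\[
E:=\frac{|\nabla u|^p}{p'}+\tilde F(u),\qquad \mathcal E:=\int_\Omega E .
\]
It suffices to prove $\mathcal E\le C$. Indeed, \eqref{hypD} implies $|f(s)|\le C(1+s^{\theta-1})$ for some $\theta<p^*$. A bound in $W^{1,p}$ then gives one in $L^\infty$ by Moser's iteration, and one in $C^1$ by \cite{Lie}.

For $x\in\Omega$ let $d(x):=\operatorname{dist}(x,\partial\Omega)$, $r=r(x):=d(x)/4$ and $m=m(x):=\inf_{B_r(x)}u$. Fix $x_0\in\Omega$ and put $B^0:=B_{r(x_0)}(x_0)$.

\smallskip
\emph{Step 1: the Rellich identity.} By \cite{DMS}, every $Z\in C^1(\overline\Omega;\R^N)$ satisfies
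\[
\frac1{p'}\int_{\partial\Omega}|\nabla u|^pZ\cdot\nu=\int_\Omega\Big(F(u)-\frac{|\nabla u|^p}p\Big)\dv Z+\int_\Omega|\nabla u|^{p-2}\nabla u\cdot DZ\,\nabla u .
\]
First let $Z$ be an extension of $\nu$. Then let $Z=\nabla\Psi$, where $\Delta\Psi=1-\psi$ and $\partial_\nu\Psi=0$, for some non-negative $\psi\in C_c^\infty(B^0)$ with $\int\psi=|\Omega|$. These two choices give
\begin{equation}\label{rel}
\int_{\partial\Omega}|\nabla u|^p\le C\mathcal E,\qquad \mathcal E\le C\Big(1+\int_\Omega|\nabla u|^p+\int_{B^0}\tilde F(u)\Big).
\end{equation}

\emph{Step 2: local estimates.} Given $x$, consider
\[
U:=\frac{u(x+r\,\cdot)+r}{m+r}\quad\text{on }\overline B_2,\qquad k:=\frac r{m+r}\le U .
\]
Then $\min_{\overline B_1}U=1$ and $-\Delta_pU=g(U)$. Here $g$ and its primitive $G$ are defined by
\[
Ug(U)=k^p(u+r)f(u),\qquad G(U)=k^p\tilde F(u).
\]
By \eqref{hypD} there are $\theta'<p^*$ and $s_1$ such that $0\le(s+\diam\Omega)f(s)\le\theta'\tilde F(s)$ for $s\ge s_1$. So $(g,G)$ satisfies (b) with $\gamma=0$ where $u\ge s_1$. It satisfies (a) where $u\le s_1$, because $k\le U$. Also $U|g(U)|\le AG(U)$, because $\tilde F\ge1$. All the constants are independent of $x$ and $u$.

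We apply Proposition \ref{prop:loc} and Young's inequality, and scale back. For every $\delta>0$ we get
\begin{gather}
\Big(\fint_{B_r(x)}\tilde F(u)^{N'}\Big)^{1/N'}\le C\fint_{B_{2r}(x)}E,\label{l1}\\
\fint_{B_r(x)}|\nabla u|^p\le\delta\fint_{B_{2r}(x)}E+C_\delta\Big(1+\frac mr\Big)^p.\label{l2}
\end{gather}

\emph{Step 3: conclusion.} By \eqref{l1}, for every $T>0$,
\[
\int_{B^0}\tilde F(u)\le|B^0|\max_{[0,T]}\tilde F+C\,|B^0\cap\{u>T\}|^{1/N}\mathcal E .
\]
By Lemma \ref{lem:A2}(i), the last measure tends to $0$ as $T\to\infty$, uniformly in $u$. Hence $\int_{B^0}\tilde F(u)\le\delta\mathcal E+C_\delta$.

Next we integrate \eqref{l2} over $x\in\Omega$. Since $d$ is comparable to $d(x)$ on $B_{2r}(x)$, Fubini's theorem gives
\[
\int_\Omega|\nabla u|^p\le C\delta\mathcal E+C_\delta\int_\Omega\Big(1+\frac mr\Big)^p dx .
\]
Let $d_1>0$ be small. On $\{d\ge d_1\}$ the last integrand is bounded, by Lemma \ref{lem:A2}(i). On $\{d<d_1\}$ we use Lemma \ref{lem:A2}(ii) and normal coordinates. Together with \eqref{rel}, this yields
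\[
\int_\Omega\Big(1+\frac mr\Big)^pdx\le C(d_1)+Cd_1\int_{\partial\Omega}|\nabla u|^p\le C(d_1)+Cd_1\mathcal E .
\]
Choose $d_1$ so that $C_\delta d_1\le\delta$. The second inequality in \eqref{rel} becomes $\mathcal E\le C\delta\mathcal E+C'_\delta$, with $C$ independent of $\delta$. Taking $\delta$ small ends the proof.
\end{proof}

\begin{remark}\label{rem:p>N}
Suppose that $2\le N\le p$. In the definitions of $N'$, $p^*$, $\beta$, $\gamma_*$, $n$, and in all exponents derived from them, replace $N$ by a real number $\tilde N>p$. Inequality \eqref{t1} remains true, because $\tilde N\ge N$. So do the Sobolev, Morrey and weak Harnack inequalities with the new exponents, and the proofs are unchanged. Since $\tilde Np/(\tilde N-p)\to\infty$ as $\tilde N\downarrow p$, Theorem \ref{th:N}(i) with $\gamma=0$ and Theorem \ref{th:D} hold with $p^*$ replaced by any finite number larger than $p$. \hfill$\diamond$
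\end{remark}

\section{Appendix}
\begin{lemma}\label{lem:A1}
Let $f$ satisfy $(f_{\rm reg})$, $(f_{\rm eq})$ and $f\ge-A_0$. Then every solution of \eqref{main} satisfies $|\{u<2\}|\ge c(\Omega,p,A_0)>0$.
\end{lemma}

\begin{proof}
Let $\mu(l):=|\{u<l\}|$. We may assume $\mu(2)\le|\Omega|/2$. For $l\le2$, test the equation with $v:=(l-u)^+$. The Sobolev--Poincar\'e inequality gives
\[
\|v\|_{p^*}^p\le C\int_\Omega|\nabla v|^p\le CA_0\|v\|_{p^*}\,\mu(l)^{1-1/p^*}.
\]
Hence $\mu(l')\le C(l-l')^{-p^*}\mu(l)^{(p^*-1)/(p-1)}$ for $l'<l\le2$. The last exponent exceeds $1$. If $\mu(2)$ were below a suitable constant, De Giorgi's iteration would give $\mu(3/2)=0$. This is impossible, since $u$ takes the value $1$.
\end{proof}

\begin{lemma}\label{lem:A2}
Under the assumptions of Theorem \ref{th:D}, and with the notation of its proof, every solution of \eqref{dir} satisfies:
\begin{itemize}
\item[(i)] $\int_{\Omega'}u^{p-1}\le C(\Omega')$ for every $\Omega'\Subset\Omega$;
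\item[(ii)] $m(x)/r(x)\le C(1+|\nabla u(\bar x)|)$, where $\bar x\in\partial\Omega$ is a point nearest to $x$.
\end{itemize}
The constants do not depend on $u$ or $x$.
\end{lemma}

\begin{proof}
Let $f\ge-A_0$, with $A_0>0$.

(i) Choose $\ell>\lambda_1$ and $s_2$ such that $f(s)\ge\ell s^{p-1}$ for $s\ge s_2$. Choose a non-negative $\zeta\in C_c^\infty(\Omega)$ with $\int|\nabla\zeta|^p<\ell\int\zeta^p$. Picone's inequality \cite{AH} gives $\int f(u)u^{1-p}\zeta^p\le\int|\nabla\zeta|^p$. So $u\le s_2$ at some point of $\operatorname{supp}\zeta$. Since $-\Delta_p(u+1)\ge-A_0(u+1)^{p-1}$, the claim follows by applying the weak Harnack inequality to $u+1$ along finite chains of balls.

(ii) Write $d=d(x)$ and $j:=\gamma_*+1$. On the annulus $d/4<|x'-x|<d$ consider
\[
v(x'):=\frac m{4^j-1}\Big(\frac{d^j}{|x'-x|^j}-1\Big).
\]
Then $v\le u$ on the boundary of the annulus, and $\Delta_pv\ge c\,m^{p-1}d^{-p}$ because $j>\gamma_*$. If $c\,(m/d)^{p-1}\le A_0\diam\Omega$, there is nothing to prove. Otherwise $-\Delta_pv\le-A_0\le-\Delta_pu$, so $v\le u$ by the comparison principle. Both functions vanish at $\bar x$. Hence $|\nabla u(\bar x)|\ge|\nabla v(\bar x)|\ge cm/d$.
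\end{proof}

\end{document}
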